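\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\twr{\mbox{\rm twr}}

\title{The top of the tower in the Erd\H os-Hajnal hypergraph Ramsey problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $r_k(k+1,t;n)$ be the least $N$ such that every $k$-uniform hypergraph on $N$ vertices has $k+1$ vertices spanning at least $t$ edges or an independent set of size $n$. Erd\H os and Hajnal introduced this function in 1972. We prove that $r_k(k+1,t;n)=\twr_{t-1}(\Theta(n^{k-t+1}\log n))$ for all $3\le t\le k-2$. When $t\geq 4$ and $k-t$ is odd, earlier lower bounds reached only half of this exponent. For $t=k-1$ and $k\geq 6$, we raise the exponent in the lower bound from $1/4$ to $3/2$; the exponent in the upper bound is $2$.
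\end{abstract}

\section{Introduction}

A \emph{$k$-graph} is a $k$-uniform hypergraph, and $\alpha(H)$ is the size of a largest independent set in $H$. Let $r_k(k+1,t;n)$ be the least $N$ such that every $N$-vertex $k$-graph $H$ has $k+1$ vertices spanning at least $t$ edges or satisfies $\alpha(H)\geq n$. Throughout, $k$ and $t$ are fixed, $n$ is large, and logarithms are to base $2$. We write $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

In 1972, Erd\H os and Hajnal \cite{EH72} showed that this function is polynomial in $n$ for $t=2$ and at least exponential for $t=3$. They predicted that each further edge adds one level to the tower.

\begin{conjecture}\label{eh}
For $2\le t\le k$ there is $c>0$ such that $r_k(k+1,t;n)\geq \twr_{t-1}(cn)$.
\end{conjecture}

Mubayi and Suk \cite{MS20} confirmed this for $t\le k-2$. They also proved the following upper bound, which suggests what should stand at the top of the tower.

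\begin{theorem}[\cite{MS20}]\label{upper}
For $3\le t\le k$ there is $c'>0$ such that
$$r_k(k+1,t;n)\le \twr_{t-1}(c'n^{k-t+1}\log n).$$
\end{theorem}

For $t=3$, this bound was shown to be sharp by Fox and He \cite{FH} when $k=3$, and recently by Mulrenin and Pohoata \cite{MP} in general (see also \cite{BHLW} for related constructions).

\begin{theorem}[\cite{MP}]\label{base}
For $k\geq 3$ there is $c>0$ such that $r_k(k+1,3;n)\geq 2^{cn^{k-2}\log n}$.
\end{theorem}

For $4\le t\le k-2$, the best known lower bound depends on parity. Combining Theorem~\ref{base} with the stepping-up lemmas of \cite{MS20}, Mulrenin and Pohoata obtained
$$r_k(k+1,t;n)\geq\begin{cases}\twr_{t-1}(cn^{k-t+1}\log n) & \mbox{if $k-t$ is even,}\\ \twr_{t-1}(cn^{(k-t+1)/2}\log n) & \mbox{if $k-t$ is odd.}\end{cases}$$
The factor of two in the exponent for odd $k-t$ was already present in \cite{MS20}. Our main result removes it, and so determines the function up to the constant at the top of the tower.

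\begin{theorem}\label{main}
For all $3\le t\le k-2$, we have $r_k(k+1,t;n)=\twr_{t-1}(\Theta(n^{k-t+1}\log n))$.
\end{theorem}

The first new case is $r_7(8,4;n)=2^{2^{\Theta(n^4\log n)}}$.

The case $t=k-1$ is harder. For $k\geq 5$, Mubayi, Suk and Zhu \cite{MSZ} found the height of the tower by proving a lower bound of $\twr_{k-2}(cn^{1/4})$. We show that for $k\geq 6$ the top of the tower is larger even than Conjecture~\ref{eh} asks.

\begin{theorem}\label{next}
For $k\geq 6$ there is $c>0$ such that $r_k(k+1,k-1;n)\geq \twr_{k-2}(cn^{3/2}\log n)$.
\end{theorem}

Our construction for Theorem~\ref{next} involves a coloring of the kind that Mubayi and Suk \cite{MS19} used for an induced Ramsey problem arising from convex polytopes. They color small tuples at random and keep a set only if the color of each small subset names its position, a device that also appears in \cite{MS20}. This gives a locally sparse auxiliary $(k-1)$-graph, from which the desired $k$-graph is read off by a parity rule. In both of our constructions, we read off the edges by rules on the binary trees of the Erd\H os-Hajnal stepping-up method (see \cite{GRS}).

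For Theorem~\ref{main}, the new edges consist of a member of an auxiliary $(k-1)$-graph together with one more vertex in a prescribed position. For Theorem~\ref{next}, we start from the coloring by position and confine its edges to a family of clique-free links. Every tuple outside these links can then be used to create further edges.

Theorem~\ref{next} does not match the upper bound. We also have nothing new for $(k,t)=(5,4)$, or for $t=k\geq 4$, where the height of the tower is unknown.

\begin{problem}
For $k\geq 6$, determine the power of $n$ at the top of the tower for $r_k(k+1,k-1;n)$. By Theorems~\ref{upper} and~\ref{next}, it lies between $3/2$ and $2$.
\end{problem}

\section{Proof of Theorem \ref{main}}

Let $G$ be a $j$-graph on an ordered vertex set. The \emph{weight} of a $(j+1)$-set $S$ is the number of edges of $G$ inside $S$, where the edge $S\setminus\{\max S\}$, if present, is counted twice. Both theorems rely on the following lemma.

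\begin{lemma}\label{step}
Let $k\geq 6$ and $s\geq 3$. Suppose that $G$ is a $(k-1)$-graph on $[M]$ with $\alpha(G)<n$ in which every $k$-set has weight at most $s$. Then there is a $k$-graph $H$ on $2^M$ vertices with $\alpha(H)<2kn$ in which every $k+1$ vertices span at most $s$ edges.
\end{lemma}

Order $V=\{0,1\}^M$ lexicographically. To each nonempty $X\subset V$ we attach a binary tree $T(X)$ whose leaves, from left to right, are the members of $X$. If $|X|=1$, the tree is a single leaf. Otherwise its root is \emph{labeled} by the first coordinate on which $X$ is not constant. This coordinate splits $X$ into parts $X_0<X_1$, and $T(X_0)$ and $T(X_1)$ are the left and right subtrees of the root.

By a \emph{node} we always mean a vertex of the tree that is not a leaf. Thus $T(X)$ has $|X|-1$ nodes, and labels increase away from the root. For $X'\subset X$, the nodes of $T(X')$ are those nodes of $T(X)$ that have members of $X'$ on both sides, with the same labels. In particular, $T(X-x)$ arises by deleting $x$ and replacing its parent by its sibling. We often identify $X$ with $T(X)$.

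A node is a \emph{cherry} if both its children are leaves, and a \emph{fork} if neither is. There is always one more cherry than there are forks. A leaf is \emph{loose} if its parent is not a cherry. Deleting a loose leaf does not change the set of cherries. Deleting a leaf of a cherry destroys that cherry, and creates a new one exactly when the sibling of the cherry is a leaf. So, in a tree with at least three leaves, a deletion lowers the number of cherries by $0$ or $1$.

A tree with one cherry is a \emph{caterpillar}. Its nodes form a path from the root, and its \emph{word} records the steps of this path by the letters $L$ and $R$. Deleting the loose leaf at the $i$th node removes the $i$th letter and the $i$th label. Deleting either leaf of the cherry removes the last letter and the last label. A \emph{comb} is a caterpillar whose word is constant. We write $\lambda(X)$ for the set of labels of a comb $X$.

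For $k\geq 5$ and a $(k-1)$-graph $G$ on $[M]$, let
$$G^+:=\left\{X\in{V\choose k}: X \mbox{ is a comb and } \lambda(X)\in G\right\}.$$

\begin{claim}\label{combs}
Let $Y\in{V\choose k+1}$. If $Y$ is a comb, then $|G^+[Y]|$ equals the weight of $\lambda(Y)$. If $Y$ is any other caterpillar, then $|G^+[Y]|\le 3$. If $Y$ has two cherries, then $|G^+[Y]|\le 2$, and if it has more, then $|G^+[Y]|=0$.
\end{claim}

\begin{proof}
If $Y$ is a comb, then so is each of its $k$-subsets. The largest label is removed by two of the deletions and every other label by one, which gives the first statement.

If $Y$ is any other caterpillar, then its word is not constant and has length at least $3$. Hence there is at most one position whose removal makes the word constant. Each position is removed by at most three deletions.

Suppose that $Y$ has two cherries. We can obtain a caterpillar only by deleting a leaf from a cherry that is a child of the unique fork. If both cherries are children of the fork, then the fork is not the root. In that case the two cherries give the words $wR$ and $wL$ for the same nonempty word $w$, and at most one of these is constant. So at most two deletions give combs.

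Finally, if $Y$ has at least three cherries, then each of its $k$-subsets has at least two.
\end{proof}

\begin{claim}\label{depth}
If $\alpha(G)<n$ and $X$ is independent in $G^+$, then every path from the root of $T(X)$ to a leaf has at most $2n-2$ nodes.
\end{claim}

\begin{proof}
A longer path leaves $n$ of its nodes in the same direction. The labels of some $k-1$ of these nodes form an edge of $G$. For each of these $k-1$ nodes choose a leaf on the side not taken by the path, and add the leaf at the end of the path. These $k$ leaves form an edge of $G^+$.
\end{proof}

Now let $k\geq 6$ and $h=\lfloor k/2\rfloor\geq 3$. The $2h$-sets with no loose leaf form our auxiliary hypergraph. Call a $k$-set \emph{special} if it has $h$ cherries and, when $k$ is odd, its one loose leaf is a child of the root. For even $k$, the special sets are the zigzags of \cite{MS20}. We define
$$H:=G^+\cup\left\{X\in{V\choose k}: X\mbox{ is special}\right\}.$$

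\begin{claim}\label{special}
Every $Y\in{V\choose k+1}$ contains at most three special sets.
\end{claim}

\begin{proof}
We may assume that $Y$ has at least $h$ cherries. If $k$ is even, then $Y$ has exactly $h$ cherries and one loose leaf $u$. To keep $h$ cherries we must delete $u$, or a leaf of a cherry that is the sibling of $u$. This leaves at most three choices.

Let $k$ be odd, and suppose first that $Y$ has $h+1$ cherries, so that it has no loose leaf. After we delete a leaf, its sibling is the only loose leaf. The result is therefore special only if the cherry concerned was a child of the root. Since $|Y|>4$, at most one child of the root is a cherry, and there are at most two choices.

It remains to consider odd $k$ when $Y$ has $h$ cherries and two loose leaves $u$ and $v$. We are done unless $Y-y$ is special for a leaf $y$ of some cherry. The sibling of that cherry must be a leaf, say $u$. Then $v$ is the loose leaf of $Y-y$, so $v$ is a child of the root of $T(Y)$. The sibling of $v$ has $k$ leaves, so no other cherry has a leaf as its sibling, and deleting a leaf from another cherry does not give a special set. Moreover, $Y-v$ is not special, because the parent of its loose leaf $u$ has only three leaves below it. Hence the only choices are $u$, $y$ and the sibling of $y$.
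\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
Let $Y\in{V\choose k+1}$. If $Y$ contains a special set, then it has at least three cherries, and Claims~\ref{combs} and~\ref{special} give $|H[Y]|\le 3\le s$. Otherwise $|H[Y]|=|G^+[Y]|\le s$ by Claim~\ref{combs}.

Next, let $X$ be independent in $H$, with $|X|\geq 3$. Suppose that one of the two subtrees of the root of $T(X)$ has $h$ cherries. Their $2h$ leaves, together with a leaf of the other subtree if $k$ is odd, form a special set, which is impossible. So $T(X)$ has at most $2h-2\le k-2$ cherries. Every node lies on a path from the root to a cherry, and Claim~\ref{depth} yields
$$|X|\le 1+(k-2)(2n-2)<2kn.\qedhere$$
\end{proof}

We can now finish the proof of Theorem~\ref{main}. The upper bound is Theorem~\ref{upper}. For the lower bound, let $k_0=k-t+3\geq 5$. By Theorem~\ref{base}, there is a $k_0$-graph on $M=2^{\Omega(n^{k-t+1}\log n)}$ vertices, with independence number less than $n$, in which every $k_0+1$ vertices span at most two edges.

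A set that spans at most $s-1$ edges has weight at most $s$ under any ordering. So we may apply Lemma~\ref{step} successively with $s=3,4,\ldots,t-1$. After these $t-3$ steps we have a $k$-graph on $\twr_{t-2}(M)$ vertices, with independence number $O(n)$, in which every $k+1$ vertices span at most $t-1$ edges. Replacing $n$ by a small constant multiple of $n$ completes the proof. \qed

\section{Proof of Theorem \ref{next}}

Let $n$ be large, and set
$$M=\left\lfloor 2^{n^{3/2}\log n/4000}\right\rfloor,\qquad m=\lceil\sqrt n\,\rceil,\qquad p=n^{-1/10},\qquad q=\left\lfloor p^{-(m-1)/2}\right\rfloor.$$
We will construct a $5$-graph $F$ on $V=\{0,1\}^M$ with $\alpha(F)<4n$ in which every $6$-set has weight at most $4$. This allows some $6$-sets to span four edges, but it is all that Lemma~\ref{step} requires.

We make three independent random choices:
\begin{itemize}
\item a graph $\Gamma$ on $[q]$, in which each pair is an edge independently with probability $p$;
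\item a uniformly random map $\psi:{[M]\choose 2}\rightarrow[q]$;
\item a uniformly random coloring $\phi:{[M]\choose 3}\rightarrow[4]$.
\end{itemize}
For $z\in[M]$, let $\Gamma_z$ be the graph on $\{z+1,\ldots,M\}$ in which $a$ and $b$ are adjacent when $\psi(za)$ and $\psi(zb)$ are adjacent in $\Gamma$. Links of this kind were introduced by Conlon, Fox and Sudakov \cite{CFS}. Let $G$ be the $4$-graph on $[M]$ in which $e=\{v_1<v_2<v_3<v_4\}$ is an edge if and only if
$$\phi(e\setminus\{v_i\})=i \ \mbox{ for all } i\in[4],\qquad\mbox{and}\qquad v_2v_3v_4 \mbox{ is a triangle in }\Gamma_{v_1}.$$

We write $(A,B)$ for the tree with left subtree $A$ and right subtree $B$. The symbol $\bullet$ denotes a leaf, $C=(\bullet,\bullet)$ a cherry, and $L_j$ and $R_j$ the combs with $j$ leaves whose words use only $L$ and only $R$, respectively. Thus $L_3=(C,\bullet)$ and $R_3=(\bullet,C)$. A $5$-set $X\subset V$ whose root has label $z$ is an edge of $F$ in exactly the following cases.
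\begin{enumerate}
\item[(1)] $X\in G^+$.
\item[(2)] $X$ has shape $(R_3,C)$.
\item[(3)] $X$ has shape $(L_3,C)$, and the two labels in $L_3$ are not adjacent in $\Gamma_z$.
\item[(4)] $X$ has shape $(\bullet,(C,C))$, and the labels of the fork and of the right cherry are not adjacent in $\Gamma_z$.
\end{enumerate}
Edges with two cherries, subject to different conditions, were also used in \cite{MSZ}. Note that the shapes $(C,L_3)$, $(C,R_3)$ and $((C,C),\bullet)$ are never edges of $F$.

The next two claims hold for every choice of $\Gamma$, $\psi$ and $\phi$. The first is the argument by position from \cite{MS20,MS19}.

\begin{claim}\label{two}
Every $5$-set spans at most two edges of $G$.
\end{claim}

\begin{proof}
Let $S=\{v_1<\cdots<v_5\}$, and suppose that $S-v_i$, $S-v_j$ and $S-v_l$ are edges, where $i<j<l$. Since $v_l$ is in position $l-1$ in $S-v_i$, the triple $S\setminus\{v_i,v_l\}$ has color $l-1$. Since $v_i$ is in position $i$ in $S-v_l$, the same triple has color $i$. But $l-1>i$.
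\end{proof}

\begin{claim}\label{weight}
Every $Y\in{V\choose 6}$ has weight at most $4$ in $F$.
\end{claim}

\begin{proof}
Let $z$ be the label of the root of $T(Y)$. Call a leaf $y$ \emph{idle} if $Y-y\notin F$. It is enough to find three idle leaves, or two idle leaves one of which is the last leaf.

If $Y$ is a caterpillar, then it can only contain edges of type (1). By Claims~\ref{combs} and~\ref{two} there are at most three of them, so three leaves are idle.

If $Y$ has three cherries, then its shape is $((C,C),C)$ or $(C,(C,C))$. In the first case, deleting either of the last two leaves gives $((C,C),\bullet)$. In the second, deleting any of the last four gives $(C,L_3)$ or $(C,R_3)$. So these leaves are idle.

We may now assume that $Y$ has two cherries. Let $A$ and $B$ be the left and right subtrees of its unique fork. They are caterpillars, with $|A|\geq 2$ and $|B|\geq 2$ leaves.

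\medskip
\noindent\emph{Case 1: $|A|+|B|=6$.} If $|A|=2$, then the four leaves of $B$ are idle, and if $|A|=3$, then the three leaves of $A$ are idle. Indeed, each of these deletions gives $(C,L_3)$ or $(C,R_3)$.

Let $|A|=4$. The last two leaves are those of $B$, and deleting either gives the same labeled caterpillar $(A,\bullet)$. We are done unless this is an edge. If it is, then $A=L_4$ and the three labels of $A$ form a triangle in $\Gamma_z$. Deleting a leaf of $A$ then gives the shape $(L_3,C)$ with the two labels in $L_3$ adjacent in $\Gamma_z$. So all four leaves of $A$ are idle.

\medskip
\noindent\emph{Case 2: $|A|+|B|=5$.} If $Y=((A,B),\bullet)$, then the three leaves in the larger of $A$ and $B$ are idle, since deleting one gives $((C,C),\bullet)$. So let $Y=(\bullet,(A,B))$. If $|B|=2$, then deleting either of the last two leaves gives a caterpillar whose word begins with $RL$, and both are idle.

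Let $|A|=2$ and $|B|=3$. The first leaf is idle, since deleting it gives $(C,B)$. Deleting either leaf of $A$ gives the same labeled caterpillar $(\bullet,(\bullet,B))$. If this is not an edge, then we have three idle leaves. If it is an edge, then the label of the fork and the two labels of $B$ form a triangle in $\Gamma_z$. Deleting a leaf of $B$ then gives the shape $(\bullet,(C,C))$ with the condition in (4) violated. So the three leaves of $B$ are idle.

\medskip
\noindent\emph{Case 3: $|A|=|B|=2$.} Deleting a leaf of $A$ or $B$ gives a caterpillar, so at least two of these four leaves are idle by Claim~\ref{combs}. If one of the two loose leaves lies to the right of the fork, then deleting the other gives $((C,C),\bullet)$, and we have a third idle leaf. Otherwise $Y=(\bullet,(\bullet,(C,C)))$. Deleting either of the last two leaves then gives the caterpillar with word $RRL$, so both are idle.
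\end{proof}

\begin{claim}\label{indep}
If $\alpha(G)<n$ and $\Gamma$ contains no $K_m$, then $\alpha(F)<4n$.
\end{claim}

\begin{proof}
The vertices of a clique in $\Gamma_z$ are mapped by $a\mapsto\psi(za)$ to distinct, pairwise adjacent vertices of $\Gamma$. So no $\Gamma_z$ contains $K_m$. Let $X$ be independent in $F$.

Consider a fork of $T(X)$ with label $z$ and left subtree $A$. Its right subtree contains a cherry. If some node of $A$ had a node as its right child, then three leaves of $A$ would form $R_3$, and together with this cherry they would give an edge of type (2). Hence $A=L_j$ for some $j\geq 2$. Any two labels of $A$ are the labels of a copy of $L_3$ in $A$. Since $X$ has no edge of type (3), they are adjacent in $\Gamma_z$. Therefore $A$ has at most $m-1$ nodes.

Now walk down from the root, turning right at each fork and otherwise moving to the child that is a node, until a cherry is reached. Every node off this path lies in the left subtree of a fork on the path. These subtrees are combs, so all forks lie on the path. Call them $u_1,\ldots,u_f$, with labels $z_1<\cdots<z_f$.

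For $1<i<j\le f$, choose a leaf to the left of $u_1$, the two leaves of the cherry in the left subtree of $u_i$, and one leaf on each side of $u_j$. These five leaves have shape $(\bullet,(C,C))$. The root, the fork and the right cherry are labeled $z_1$, $z_i$ and $z_j$. Since this is not an edge of type (4), $z_i$ and $z_j$ are adjacent in $\Gamma_{z_1}$. Hence $f\le m$.

By Claim~\ref{depth}, our path has at most $2n-2$ nodes. Altogether,
$$|X|\le 1+(2n-2)+m(m-1)<4n.\qedhere$$
\end{proof}

It remains to show that the hypotheses of Claim~\ref{indep} hold with positive probability. The expected number of copies of $K_m$ in $\Gamma$ is at most $q^mp^{m\choose 2}/m!\le 1/m!$, which tends to $0$. To bound $\alpha(G)$, we combine the partial Steiner system argument of \cite{MS19} with a count of repeated values due to Fox and He \cite{FH}.

Fix an $n$-set $I\subset[M]$. Let $\mathcal S$ be a maximal family of $4$-subsets of $I$ any two of which share at most two elements. Then $|\mathcal S|\geq{n\choose 4}/(4n)\geq n^3/100$, and each pair lies in at most $n/2$ members of $\mathcal S$.

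Reveal $\psi$ on the pairs of $I$ in some fixed order, and call a pair \emph{repeated} if its value has already occurred. Given the earlier values, each pair is repeated with probability at most $n^2/q$. Since $\log q\geq\sqrt n\log n/25$, the probability that at least $n^2/100$ pairs are repeated is at most
$$2^{n^2}\left(n^2/q\right)^{n^2/100}\le 2^{-n^{5/2}\log n/3000}.$$

Condition on any $\psi$ with fewer than $n^2/100$ repeated pairs in $I$. At least $n^3/200$ members of $\mathcal S$ contain no repeated pair. Whether such a member $\{v_1<v_2<v_3<v_4\}$ is an edge of $G$ depends on the colors of its four triples and on the three pairs $\{\psi(v_1v_i),\psi(v_1v_j)\}$ in $\Gamma$, where $2\le i<j\le 4$. The map $\psi$ is injective on the pairs that are not repeated, so each of these three pairs determines the triple $v_1v_iv_j$. Distinct members of $\mathcal S$ share no triple. Hence these $n^3/200$ members are edges of $G$ independently, each with probability $p^3/256$.

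Summing over $I$, the probability that $\alpha(G)\geq n$ is at most
$$M^n\left(2^{-n^{5/2}\log n/3000}+\left(1-\frac{p^3}{256}\right)^{n^3/200}\right).$$
This tends to $0$, because $M^n\le 2^{n^{5/2}\log n/4000}$ and $p^3n^3=n^{2.7}$. So we may fix $\Gamma$, $\psi$ and $\phi$ for which $\alpha(F)<4n$.

Finally, identify $V$ with $[2^M]$, preserving the order. By Claim~\ref{weight}, we may apply Lemma~\ref{step} to $F$ with $s=4$. This gives a $6$-graph in which every seven vertices span at most four edges. Applying the lemma again with $s=5,\ldots,k-2$, we obtain a $k$-graph on $\twr_{k-3}(M)$ vertices, with independence number $O(n)$, in which every $k+1$ vertices span at most $k-2$ edges. Since $M=2^{\Omega(n^{3/2}\log n)}$, replacing $n$ by a small constant multiple of $n$ proves Theorem~\ref{next}. \qed

\end{document}
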